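\documentclass{article}
\usepackage[a4paper, left=3cm, right=3cm, top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{Degree one $\varepsilon$-harmonic maps into the round sphere:\\ classification and energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

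\begin{document}
\maketitle

\begin{abstract}
We classify, for small $\eps$, the $\eps$-harmonic maps of degree $\pm1$ from a closed surface of positive genus with any metric into the round sphere, below a conformally invariant energy threshold. Up to isometries of the target they are in bijection, preserving Morse index, with the critical points of a function within $O(\eps^{1/2})$ of the Bergman density. We expand their bubbling radius and energy to second order. On a torus of modulus $\tau$ the threshold is $4\pi+2\pi^2/\im\tau$, and this is optimal for every metric. On a flat torus there is exactly one such map up to symmetry.
\end{abstract}

\section{Introduction}

Let $(\Sigma,g)$ be a closed surface and let $\Sp\subset\R^3$ be the unit sphere. Harmonic maps $\Sigma\to\Sp$ are the critical points of $E[u]=\frac12\int_\Sigma|\nabla u|^2$. Since energy can concentrate, one often looks for them through a regularised functional, such as the $\alpha$-energy of Sacks and Uhlenbeck \cite{SU} or Lamm's $\eps$-energy \cite{Lamm}
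\[
E_\eps[u]=\frac12\int_\Sigma|\nabla u|^2+\eps|\Delta u|^2,\qquad u\in W^{2,2}(\Sigma,\Sp).
\]
For $\eps>0$ this satisfies the Palais--Smale condition. Its critical points are smooth and are called $\eps$-harmonic maps.

One would like to list all the critical points below a given energy. When $\Sigma$ is the round sphere, this was done for the $\alpha$-energy by Lamm, Malchiodi and Micallef \cite{LMM}, and for the $\eps$-energy by H\"orter, Lamm and Micallef \cite{HLM}. For small $\eps$, the $\eps$-harmonic maps of degree $\pm1$ with energy a fixed amount below $12\pi$ are the elements of $O(3)$.

In positive genus the infimum $4\pi$ of $E$ in degree one is not attained, so maps of low energy must form a bubble. Building on work of Malchiodi, Rupflin and Sharp \cite{MRS} and of Rupflin \cite{Rupflin}, Sharp \cite{Sharp} found the scale and position of this bubble for $\alpha$-harmonic maps. See \cite{Woodward} for a related model and \cite{RW} for almost minimisers of $E$. The closest work to ours is that of Roberts \cite{Roberts}. He assumes that $g$ has constant curvature and that $E_\eps[u]\le4\pi+\delta_0$ for some small $\delta_0$. He shows that an $\eps$-harmonic map of degree $\pm1$ is then close to a bubble whose centre $a$ and radius $1/\lambda$ obey
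\begin{equation}\label{eq:roberts}
\Big|\frac{\mathcal J(a)}{\lambda^4}+\frac{8\eps}{3c_\gamma}\Big|\le C\eps^{3/2}|\log\eps|,\qquad|\nabla\mathcal J(a)|\le C\eps^{1/4}|\log\eps|.
\end{equation}
Here $c_\gamma$ is $1$ in the flat case and $4$ in the hyperbolic case, and $\mathcal J=-2\pi c_\gamma\B$ with $\B$ as below. These are necessary conditions. They leave open which critical points of $\mathcal J$ occur, how many maps there are, and how large $\delta_0$ can be. We address these questions for an arbitrary metric.

\begin{Def}\label{def:main}
Let $(\Sigma,g)$ be a closed connected oriented surface of genus $\gamma\ge1$ with a smooth metric. Take a basis $\{\phi_j\}$ of holomorphic one-forms with $\frac i2\int\phi_j\wedge\bar\phi_k=\delta_{jk}$, and define the Bergman density $\B$ by
\[
\B\,dA_g=\frac i2\sum_j\phi_j\wedge\bar\phi_j.
\]
For $j=0,1$ let $e_j$ be the infimum of the energies of nonconstant harmonic maps $\Sigma\to\Sp$ of degree $j$, with $\inf\emptyset=\infty$. Let $\alpha$ be a nonzero harmonic one-form with integer periods and least $L^2$ norm. Set
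\[
\Lambda_*=\min\{12\pi,\ 4\pi+e_0,\ e_1\},\qquad\Lambda^*=\min\{12\pi,\ 4\pi+2\pi^2\|\alpha\|_{L^2}^2\}.
\]
\end{Def}

By Riemann--Roch, $\B>0$. Integrating $\alpha$ gives a harmonic map onto a great circle with energy $2\pi^2\|\alpha\|^2_{L^2}$, so $\Lambda_*\le\Lambda^*$.

In Section \ref{sec:bubbles} we define a model $z_{a,e,\mu}$ for a bubble of radius $\mu$ at $a$, where $e\in T_a\Sigma$ is a unit vector. We also define a norm $\|\cdot\|_z$ which controls $\int|\nabla w|^2+\eps|\Delta w|^2$. The energy of the model is
\begin{equation}\label{eq:expansion}
E_\eps[z_{a,e,\mu}]=4\pi+8\pi^2\B(a)\mu^2-32\pi^3\B(a)^2\mu^4|\log\mu|+\frac{32\pi\eps}{3\mu^2}+O(\mu^4+\eps).
\end{equation}
We will show that this expansion may be differentiated any number of times, and that it survives a Lyapunov--Schmidt reduction of the kind familiar from critical exponent problems \cite{Rey}. Our two main theorems are as follows.

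\begin{theorem}\label{thm:class}
Let $(\Sigma,g)$ be as in Definition \ref{def:main}. Then $\Lambda_*>4\pi$, and for small $\eps>0$ there are functions $\B_\eps\in C^\infty(\Sigma)$ with
\[
\|\B_\eps-\B\|_{C^k}\le C_k\eps^{1/2}\quad\text{for every }k,
\]
such that the following hold whenever $4\pi<\Lambda<\Lambda_*$ and $0<\eps<\eps_0(\Sigma,g,\Lambda)$.
\begin{enumerate}
\item The $O(3)$-orbits of $\eps$-harmonic maps of degree $\pm1$ with $E_\eps\le\Lambda$ are in bijection with the critical points $a$ of $\B_\eps$. The Morse index of the map is that of $a$, and its nullity is that of $a$ plus three.
\item The orbit corresponding to $a$ contains a map $u$ with $\|u-z\|_z\le C\eps^{1/2}$ for some $z=z_{a,e,\mu}$. With $\beta=(\pi\B(a)/3)^{1/2}$ we have
\begin{align*}
\mu^4&=\frac{4\eps}{3\pi\B(a)}\Big(1+4\beta\eps^{1/2}|\log\eps|+O(\eps^{1/2})\Big),\\
E_\eps[u]&=4\pi+32\pi\beta\eps^{1/2}-32\pi\beta^2\eps|\log\eps|+O(\eps),\\
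|\nabla\B(a)|&\le C\eps^{1/2}.
\end{align*}
\end{enumerate}
Moreover, for any $\Lambda<8\pi$ and all small $\eps$, the $\eps$-harmonic maps of degree zero with $E_\eps\le\Lambda$ satisfy $\|\nabla u\|_{L^\infty}\le C(\Sigma,g,\Lambda)$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $(\Sigma,g)$ be as in Definition \ref{def:main}, and let $\Lambda'<\Lambda_*$ and $\Lambda>\Lambda^*$. For all small $\eps>0$ there is an $\eps$-harmonic map of degree one with $\Lambda'<E_\eps\le\Lambda$. In particular the conclusions 1 and 2 of Theorem \ref{thm:class} do not extend to any $\Lambda>\Lambda^*$.

If $\Sigma$ is conformal to $\C/(\Z+\tau\Z)$, with $\im\tau>0$, $|\tau|\ge1$ and $|\re\tau|\le\frac12$, then
\[
\Lambda_*=\Lambda^*=4\pi+\frac{2\pi^2}{\im\tau}.
\]
\end{theorem}

So the energy range in Theorem \ref{thm:class} is optimal on every torus, and on any surface with $\Lambda_*=12\pi$. If $\gamma\ge2$ and $\Lambda_*<\Lambda^*$, we do not determine where in $[\Lambda_*,\Lambda^*]$ the classification first fails.

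\begin{corollary}\label{cor}
Let $4\pi<\Lambda<\Lambda_*$, let $\eps$ be small, and consider the $\eps$-harmonic maps of degree $\pm1$ with $E_\eps\le\Lambda$.
\begin{enumerate}
\item On a flat torus there is exactly one, up to translations and $O(3)$. It minimises $E_\eps$ in its homotopy class.
\item There are always at least three $O(3)$-orbits. If $\B$ is a Morse function, there is exactly one orbit for each critical point of $\B$. It has the same index as that point, and its centre is within $C\eps^{1/2}$ of it.
\item The centre of a minimiser satisfies $\B(a)\le\min\B+C\eps^{1/2}$.
\end{enumerate}
\end{corollary}

\begin{remark}
In constant curvature $\mu$ corresponds to $\sqrt{c_\gamma}/\lambda$. The parameters in \cite{Roberts} are those of a slightly different model, shown there to lie within $C\eps^{1/2}|\log\eps|^{1/2}$ of $u$. Comparing the two models on a ball of radius $\mu$, the centres differ by $O(\eps^{3/4}|\log\eps|^{1/2})$ and the radii by a factor $1+O(\eps^{1/2}|\log\eps|^{1/2})$. Hence the first left-hand side in \eqref{eq:roberts} is asymptotic to $\frac{32\beta}{3c_\gamma}\eps^{3/2}|\log\eps|$, and the second is $O(\eps^{1/2})$.
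\end{remark}

To evaluate $\Lambda_*$ on a torus we prove in Appendix \ref{app:tori} that every nonconstant harmonic map into $\Sp$ has energy at least $2\pi^2/\im\tau$. Ferus, Leschke, Pedit and Pinkall \cite{FLPP} showed that a harmonic torus of energy below $4\pi$ lies in a great circle (see also \cite{KMP}), which gives this bound when $\im\tau\ge\pi/2$. Our argument covers all conformal classes.

\section{The space of approximate bubbles}\label{sec:bubbles}

Let $\Pi(y)=(2y,1-|y|^2)/(1+|y|^2)$ for $y\in\C\cup\{\infty\}$, and orient $\Sp$ so that $\Pi$ has degree one. Given a unit vector $e\in T_a\Sigma$, there is a unique M\"obius transform $x$ of the uniformising coordinate with
\[
x(a)=0,\qquad dx(e)=1,\qquad g=e^{2\varphi}|dx|^2,\quad\varphi=O(|x|^2).
\]
It is a chart near $\overline{\D}_{2r}=\{|x|\le2r\}$, for a small $r>0$ independent of $(a,e)$. Let $h=h_{a,e}$ be the unique complex-valued harmonic function on $\Sigma\setminus\{a\}$ with $h=1/x+O(|x|)$ at $a$. It is obtained by cutting off $1/x$ radially and solving a Poisson equation with smooth data, so it depends smoothly on $(a,e)$. We set
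\[
z=z_{a,e,\mu}=\Pi\Big(\frac1{\mu h}\Big).
\]
This is a version without cut-off of the models in \cite{MRS,Rupflin}. It is smooth and has degree one. As $\mu\to0$ it is uniformly close to $\Pi(x/\mu)$ on $\D_r$, and to $\Pi(\infty)$ elsewhere.

Throughout, $\mu$ is small and $0\le\eps\le\mu^2$. Constants depend only on $(\Sigma,g)$ and on the number of derivatives taken. Put
\[
d=(\mu^2+\dist(\cdot,a)^2)^{1/2},\qquad\rho=\frac{\mu}{d^2},\qquad\delta=\mu^2+\frac{\eps}{\mu^2},
\]
\[
Q(v,w)=\int_\Sigma\nabla v\cdot\nabla w+\eps\Delta v\cdot\Delta w,\qquad\|w\|_z^2=Q(w,w)+\int_\Sigma\rho^2|w|^2.
\]
This is the weighted norm of \cite{Rupflin} with a second order term added.

The second variation of $E$ at $\Pi$ is nonnegative. Its kernel is spanned by six fields $Y_1,\dots,Y_6$, which come from rotating the target and from translating and dilating $y$. Fix a nonzero radial function $0\le\chi\in C^\infty_c(\{|y|<1\})$. The matrix $\int\chi Y_i\cdot Y_j$ is invertible, as the $Y_i$ are analytic. Using the coordinate $x=\mu y$, define
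\[
L_i(w)=\int_\C\chi(y)\,w(\mu y)\cdot Y_i(y)\,dy,\qquad H_z=\{w\in W^{2,2}(\Sigma,\R^3):w\cdot z=0,\ L(w)=0\}.
\]
The \emph{slice} through $z$ consists of the maps
\[
U_z(w)=w+\sqrt{1-|w|^2}\,z,\qquad w\in H_z,\quad\|w\|_{L^\infty}<\tfrac12.
\]
Changing $e$ rotates both $z$ and its slice about the vertical axis.

\subsection{Moving the parameters}\label{sec:moving}

Differentiating $z$ in $a$ costs a factor $1/\mu$. We avoid this loss by moving the metric instead. Fix $(a,e,\mu)$. For $t=(t',s)$ in a small fixed ball of $\C\times\R$, let $a_t=x^{-1}(t')$ and $\mu_t=e^s\mu$. Let $e_t$ be the unit vector at $a_t$ in the direction of the real axis. Write $x_t$, $z_t$ and $L^t$ for the corresponding objects.

Interpolating with the identity on $\D_{2r}\setminus\D_r$, choose diffeomorphisms $\Theta_t$ of $\Sigma$ with $\Theta_0=\mathrm{id}$ and $x_t\circ\Theta_t=e^sx$ on $\D_r$. Set
\[
g_t=\Theta_t^*g,\qquad h_t=e^sh_{a_t,e_t}\circ\Theta_t,\qquad\hat z_t=z_t\circ\Theta_t=\Pi\Big(\frac1{\mu h_t}\Big).
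\]
The families $g_t$ and $h_t$ are smooth in $t$ and independent of $\mu$. On $\D_r$,
\begin{equation}\label{eq:pullback}
g_t=e^{2s}(1+O(|x|^2))|dx|^2,\qquad h_t=\frac1x+k_t,\quad k_t\text{ harmonic},\quad k_t(0)=0.
\end{equation}
Under this pull-back $L^t$ becomes $L$.

Let $P_t$ be the pointwise projection onto $\hat z_t^\perp$. Define
\[
I_tw=P_t\Big(w-\sum_ic_i\,(\chi Y_i)(x/\mu)\Big),
\]
where the $c_i$ are determined by $L(I_tw)=0$. The matrix of this linear system tends to $\int\chi Y_i\cdot Y_j$ as $\mu\to0$. Thus $I_t$ is a projection onto the pull-back of $H_{z_t}$. By \eqref{eq:mult}, it is uniformly bounded, with all its $t$-derivatives, both for $\|\cdot\|_z$ and for $\|\cdot\|_{L^\infty}$. For $\eps>0$ and small $t$ it therefore maps $H_z$ isomorphically onto that pull-back. The energy on the nearby slices is then the function
\[
\EE(t,w)=E_\eps^{g_t}\big[U_{\hat z_t}(I_tw)\big],\qquad w\in H_z.
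\]
We write $D$ for its derivative in $w$.

\section{Preliminary computations}

We use the following compactness theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Lamm}, \cite[Theorems 1.4, 1.5]{BR}; \cite{Parker} for $\eps_k=0$}]\label{thm:bubbling}
Let $u_k:\Sigma\to\Sp$ be $\eps_k$-harmonic, with $0\le\eps_k\to0$ and $E_{\eps_k}[u_k]$ bounded. Along a subsequence there are a harmonic map $v:\Sigma\to\Sp$, finitely many nonconstant harmonic spheres $\omega^j$, points $a^j_k$ and radii $r_k^j\to0$ such that $\eps_k/(r^j_k)^2\to0$ and
\[
E_{\eps_k}[u_k]\to E[v]+\sum_jE[\omega^j],\qquad\Big\|u_k-v-\sum_j\Big(\omega^j\Big(\frac{\cdot-a_k^j}{r_k^j}\Big)-\omega^j(\infty)\Big)\Big\|_{L^\infty}\to0.
\]
Each summand is read in a conformal chart and cut off. If there are no bubbles the convergence is smooth.
\end{theorem}

A harmonic sphere in $\Sp$ is holomorphic or antiholomorphic, so $E[\omega^j]=4\pi|\deg\omega^j|$. The uniform convergence shows that the degrees add up.

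\begin{lemma}\label{lem:onebubble}
Let $u_k$ be as in Theorem \ref{thm:bubbling}, with $E_{\eps_k}[u_k]\to\Lambda$. The following hold along a subsequence.
\begin{enumerate}
\item If $\deg u_k=0$ and $\Lambda<8\pi$, then $u_k$ converges smoothly.
\item If $\deg u_k=1$, and $\Lambda<\Lambda_*$ or $\Lambda=4\pi$, then there are $R_k\in SO(3)$ and $z_k=z_{a_k,e_k,\mu_k}$ with $\mu_k\to0$, $\eps_k/\mu_k^2\to0$ and $\|u_k-R_kz_k\|_{L^\infty}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_+$ and $-n_-$ be the sums of the positive and of the negative bubble degrees. Then
\[
\Lambda=E[v]+4\pi(n_++n_-)\ge4\pi\big(|\deg u_k-n_++n_-|+n_++n_-\big).
\]
In degree zero this is at least $8\pi$ unless there are no bubbles.

In degree one, $\Lambda<12\pi$ forces $n_-=0$ and $n_+\le1$. If $n_+=0$, then $v$ has degree one, so $\Lambda\ge e_1$. Also $\Lambda>4\pi$, because $v$ cannot be holomorphic. This is excluded. So $n_+=1$, $\deg v=0$ and $E[v]=\Lambda-4\pi$, which makes $v$ constant. The single bubble is a M\"obius map, hence of the form $R\Pi((y-b)/c)$ with $c>0$. We absorb $b$ and $c$ into the centre and the radius.
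\end{proof}

Next we adjust the parameters so that a given map lies in a slice. Fix $z=z_{a,e,\mu}$. For $\theta=(R,b,s)\in SO(3)\times\C\times\R$ near $\theta_0=(\mathrm{id},0,0)$, put $t=(\mu b,s)$ and
\[
G(\theta,u)=L^t\big(R^{-1}u-(R^{-1}u\cdot z_t)z_t\big)\in\R^6.
\]
This is linear in $u$. A map $u$ uniformly close to $Rz_t$ has $G(\theta,u)=0$ exactly when $R^{-1}u$ lies in the slice through $z_t$.

\begin{lemma}\label{lem:slice}
There is a fixed neighbourhood $\mathcal U$ of $\theta_0$ such that, if $\mu+\|u-z\|_{L^\infty}$ is small, then $\partial_\theta G(\cdot,u)$ is invertible on $\mathcal U$ and $G(\cdot,u)$ has exactly one zero there. This zero tends to $\theta_0$ as $\mu+\|u-z\|_{L^\infty}\to0$.
\end{lemma}

\begin{proof}
A change of variables gives $G_i(\theta,u)=\int u(\mu y)\cdot K_i(\theta,y)\,dy$. The kernels $K_i$ are supported in a fixed disc and converge smoothly as $\mu\to0$, uniformly in $(a,e)$. Hence $G(\cdot,u)$ converges in $C^1$ to the map with components
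\[
\int_\C\chi(y)\,R^{-1}\Pi(b+e^sy)\cdot Y_i(y)\,dy.
\]
This map vanishes at $\theta_0$, and in a suitable basis its derivative there is $\int\chi Y_i\cdot Y_j$. The inverse function theorem finishes the proof.
\end{proof}

The next lemma is the analogue for our slices of \cite[Lemma 3.2]{Rupflin}.

\begin{lemma}\label{lem:coercive}
There is $c_0>0$ such that $D^2\EE(0,0)[w,w]\ge c_0\|w\|_z^2$ for all $w\in H_z$, provided $\delta$ is small.
\end{lemma}

\begin{proof}
By \eqref{eq:exact} and \eqref{eq:A},
\[
D^2\EE(0,0)[w,w]=Q(w,w)-\int|\nabla z|^2|w|^2+O(\eps\mu^{-2})\|w\|_z^2.
\]
So it suffices to bound $\int|\nabla w|^2-|\nabla z|^2|w|^2$ below by a positive multiple of $\int|\nabla w|^2+\rho^2|w|^2$.

If this fails, there are $\mu_k\to0$ and $w_k\in H_{z_k}$ for which the second integral is $1$ and the first is at most $o(1)$. Along a subsequence $w_k(\mu_ky)$ converges, weakly in $W^{1,2}_{\rm loc}$, to a $W^{1,2}$ field $W$ on the sphere which is tangent along $\Pi$. We have $|\nabla z|\le C\rho$, and \eqref{eq:hardy} gives $\int_{\{d>K\mu_k\}}\rho^2|w_k|^2\le C/K$. So both zeroth order integrals pass to the limit. The second variation at $\Pi$ is then nonpositive on $W$, and $W$ is a combination of the $Y_i$. Since $L(w_k)=0$, we get $W=0$. But then $\int\rho^2|w_k|^2\to0$ and $\int|\nabla w_k|^2\to0$, a contradiction.
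\end{proof}

\section{Final results}

We now prove the main theorems. We use Lemma \ref{lem:energy}, Lemma \ref{lem:variation} and Theorem \ref{thm:tori}, whose proofs come later and do not depend on this section.

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The statement in degree zero follows from Lemma \ref{lem:onebubble} by contradiction. A reflection exchanges the degrees $\pm1$, so we consider maps of degree one modulo $SO(3)$.

\emph{Step 1: a priori bounds.} Take a sequence as in part 2 of Lemma \ref{lem:onebubble}, and drop the index. By Lemma \ref{lem:slice}, after a rotation and a change of parameters, $u=U_z(w)$ with $w\in H_z$, $\|w\|_{L^\infty}\to0$ and $\delta\to0$. Lemmas \ref{lem:coercive} and \ref{lem:variation} give
\[
0=D\EE(0,w)[w]\ge-C\delta\|w\|_z+c_0\|w\|_z^2-C\|w\|_{L^\infty}\|w\|_z^2.
\]
Hence $\|w\|_z\le C\delta$. Next, $\EE(t,w)$ is the energy of a smooth variation of $u$, so Lemma \ref{lem:variation} also gives
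\[
0=\partial_s\EE(0,w)=\partial_s\EE(0,0)+O(\delta\|w\|_z+\|w\|_z^2).
\]
By Lemma \ref{lem:energy} this reads
\begin{equation}\label{eq:balance}
16\pi^2\B(a)\mu^2-\frac{64\pi\eps}{3\mu^2}=o\Big(\mu^2+\frac\eps{\mu^2}\Big).
\end{equation}
This is impossible for $\eps=0$, so $e_1>4\pi$. Harmonic maps of small energy are constant \cite{SU}, so $e_0>0$. Therefore $\Lambda_*>4\pi$. For $\eps>0$, \eqref{eq:balance} gives
\begin{equation}\label{eq:apriori}
\B(a)\mu^4/\eps\to\frac4{3\pi},\qquad\|w\|_z\le C\eps^{1/2}.
\end{equation}

\emph{Step 2: the reduction.} Fix a compact interval $J\subset(0,\infty)$ whose interior contains all values of $(4/(3\pi\B))^{1/2}$. Consider any $(a,e,\mu)$ with $\nu:=\mu^2\eps^{-1/2}\in J$, so that $\delta\le C\eps^{1/2}$. On the ball $\|w\|_z\le c\eps^{1/4}$, Lemma \ref{lem:variation} and \eqref{eq:sup} give
\[
\|\partial_t^kD\EE(t,0)\|\le C\eps^{1/2},\qquad\|\partial_t^kD^m\EE(t,w)\|\le C\eps^{-(m-2)/4}\quad(m\ge2).
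\]
If $c$ and $|t|$ are small, then $D^2\EE\ge c_0/2$ on this ball. So $\EE(t,\cdot)$ has a unique critical point $w(t)$ there. It is smooth in $t$, and $\|w(t)\|_z\le C\eps^{1/2}$.

We claim that $\|\partial_t^kw\|_z\le C_k\eps^{1/2}$ for all $k$. Differentiate $D\EE(t,w(t))=0$ $k$ times. This expresses $D^2\EE[\partial_t^kw]$ through $\partial_t^kD\EE=O(\eps^{1/2})$ and through terms in which some $\partial_t^lD^m\EE$, $m\ge2$, acts on $m-1$ lower derivatives of $w$. By induction these terms are $O(\eps^{-(m-2)/4}\eps^{(m-1)/2})=O(\eps^{1/2})$, which proves the claim. The same count shows that
\[
\EE(t,w(t))-\EE(t,0)=\int_0^1D\EE(t,\xi w(t))[w(t)]\,d\xi
\]
is $O(\eps)$, together with all its derivatives.

Set $u_{a,e,\mu}=U_z(w(0))$ and $\Phi(a,\mu)=E_\eps[u_{a,e,\mu}]$. By uniqueness, changing $e$ only rotates $u_{a,e,\mu}$, and $w(t)$ represents $u_{a_t,e_t,\mu_t}$. So $\Phi$ is well defined and smooth. With $\eta=\eps^{1/2}|\log\eps|$, Lemma \ref{lem:energy} gives, in $C^k(\Sigma\times J)$ for every $k$,
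\begin{equation}\label{eq:Phi}
\begin{gathered}
\eps^{-1/2}(\Phi-4\pi)=\Psi(\B(a),\nu,\eta)+O(\eps^{1/2}),\\
\Psi(b,\nu,\eta)=8\pi^2b\nu+\frac{32\pi}{3\nu}-8\pi^3b^2\nu^2\eta.
\end{gathered}
\end{equation}

\emph{Step 3: critical points and their indices.} In the notation of Lemma \ref{lem:slice}, let $u_\theta=Ru_{a_t,e_t,\mu_t}$ and $u=u_{\theta_0}$. By \eqref{eq:sup}, $\|u-z\|_{L^\infty}\le C\eps^{1/4}$. There are Lagrange multipliers $c(\theta)\in\R^6$ with
\begin{equation}\label{eq:lagrange}
dE_\eps(u_\theta)[V]=c(\theta)\cdot G(\theta,V)\quad\text{for all }V\perp u_\theta.
\end{equation}
This is the $\eps$-harmonic map equation with a smooth forcing term, and it is subcritical. Elliptic regularity, applied to its pull-back and to difference quotients in $\theta$, shows that $u_\theta(p)$ is smooth in $(\theta,p)$.

The tangent space to the slice at $u$ is $T=\{V\perp u:G(\theta_0,V)=0\}$. Differentiating $G(\theta,u_\theta)=0$ gives $G(\theta_0,\partial_\theta u_\theta)=-\partial_\theta G(\theta_0,u)$, which is invertible. So the six fields $\partial_\theta u_\theta$ span a complement of $T$. Hence $u$ is $\eps$-harmonic if and only if $(a,\mu)$ is a critical point of $\Phi$.

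In that case $c(\theta_0)=0$, and differentiating \eqref{eq:lagrange} shows that $T$ and its complement are orthogonal for $d^2E_\eps(u)$. This form is positive definite on $T$. On the complement it is the Hessian of $\Phi$ together with three null directions from $SO(3)$.

\emph{Step 4: eliminating the radius.} Let $\eta$ be small and let $b$ lie in a small neighbourhood of the range of $\B$. Then $\Psi(b,\cdot,\eta)$ is uniformly convex on $J$. Its minimum point $\nu_*$ and minimum value $M$ are smooth in $(b,\eta)$, and
\[
\nu_*^2=\frac4{3\pi b}\Big(1+4\sqrt{\tfrac{\pi b}3}\,\eta+O(\eta^2)\Big),\qquad M=32\pi\sqrt{\tfrac{\pi b}3}-\frac{32\pi^2}3b\eta+O(\eta^2).
\]
In particular $\partial_bM\ge c>0$. By \eqref{eq:Phi} and the implicit function theorem, $\Phi(a,\cdot)$ has a single critical point $\mu(a)$, which is a nondegenerate minimum. In every $C^k(\Sigma)$,
\begin{align*}
\eps^{-1/2}\mu(a)^2&=\nu_*(\B(a),\eta)+O(\eps^{1/2}),\\
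\eps^{-1/2}\big(\Phi(a,\mu(a))-4\pi\big)&=M(\B(a),\eta)+O(\eps^{1/2}).
\end{align*}
Define $\B_\eps$ by
\begin{equation}\label{eq:Beps}
\Phi(a,\mu(a))=4\pi+\eps^{1/2}M(\B_\eps(a),\eta).
\end{equation}
Then $\|\B_\eps-\B\|_{C^k}\le C_k\eps^{1/2}$. The critical points of $\Phi$ correspond to those of $\B_\eps$, with the same index and nullity. So each critical point $a$ of $\B_\eps$ gives an $\eps$-harmonic map $u_{a,e,\mu(a)}$ with all the stated properties. Its energy is below $\Lambda$ for small $\eps$.

\emph{Step 5: bijectivity.} Suppose that surjectivity fails along a sequence $\eps\to0$, and apply Step 1 to the maps that are missed. By \eqref{eq:apriori} and the uniqueness in Step 2, they are eventually rotations of maps $u_{a,e,\mu}$. By Step 3, $(a,\mu)$ is critical for $\Phi$, a contradiction.

Suppose that injectivity fails along a sequence, so that $u_{a,e,\mu}=Ru_{a',e',\mu'}$ with $a\ne a'$. Then $\|z_{a,e,\mu}-Rz_{a',e',\mu'}\|_{L^\infty}\to0$, and $\mu$ and $\mu'$ are comparable. Rescale by $\mu$ about $a$. Since $\Pi$ is not constant, $\dist(a,a')/\mu$ stays bounded. The two limiting M\"obius maps agree, so $\dist(a,a')/\mu\to0$ and $\mu'/\mu\to1$. Taking $e'$ of the form $e_t$, we also get $R\to\mathrm{id}$. Then $G(\cdot,u_{a,e,\mu})$ has two zeros in $\mathcal U$, contrary to Lemma \ref{lem:slice}.
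\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The construction of $u_{a,e,\mu}$ commutes with orientation preserving isometries of $\Sigma$. So on a flat torus $\B_\eps$ is constant and the orbits are translates of one another. A minimiser exists and has energy below $\Lambda$, which gives 1. A smooth function on $\Sigma$ has at least three critical points, by Lusternik--Schnirelmann theory. The rest of 2 follows from the $C^2$ bound on $\B_\eps-\B$. By \eqref{eq:Beps} the centre of a minimiser minimises $\B_\eps$, which gives 3.
\end{proof}

\subsection{The energy threshold}

The class of $\alpha$ is primitive, so there is a simple closed curve $\sigma:\R/\Z\to\Sigma$ with $\int_\sigma\alpha=1$. Call a continuous family $(u_n)_{n\in S^2}$ of maps $\Sigma\to\Sp$ \emph{essential} if the family of free loops $u_n\circ\sigma$ is not homotopic to a family of constant loops.

\begin{lemma}\label{lem:inessential}
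There is $\delta_0>0$ such that no continuous family of degree one maps in $W^{2,2}(\Sigma,\Sp)$ with $E\le4\pi+\delta_0$ is essential.
\end{lemma}

\begin{proof}
We first recall why degree one maps $u_k$ with $E[u_k]\to4\pi$ concentrate at one point (see \cite{RW} for quantitative results). In conformal coordinates, the energy density minus the Jacobian is $\frac12|\partial_2u_k-u_k\times\partial_1u_k|^2$, and this tends to zero in $L^1$. A weak limit is therefore weakly holomorphic, hence smooth. It has energy at most $4\pi$, so it is constant.

Suppose that the limit of the energy measures is not a point mass. By Fatou's lemma we can choose a disc carrying limiting energy strictly between $0$ and $4\pi$, on whose boundary a subsequence is bounded in $W^{1,2}$. The boundary values then converge uniformly to a constant. So the integral of the Jacobian over the disc approaches $4\pi\Z$, a contradiction.

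Fix $r_1$ much smaller than the injectivity radius, and then a small $\eta>0$. Embed $\Sigma$ in a Euclidean space, and let $a_n$ be the projection to $\Sigma$ of the barycentre of the energy measure of $u_n$. If $\delta_0$ is small, then $a_n$ is well defined and continuous, and $\int_{\Sigma\setminus B_{r_1}(a_n)}|\nabla u_n|^2\le\eta$.

Take a continuous $f:[0,\infty)\to[0,r_1]$ equal to $0$ on $[0,2r_1]$ and to $r_1$ on $[3r_1,\infty)$. For $\xi\in[0,1]$, replace $u_n(p)$ by its average over the ball of radius $\xi f(\dist(p,a_n))$ about $p$. By the Poincar\'e inequality these averages lie within $C\sqrt\eta$ of $\Sp$. Projecting to $\Sp$ gives a homotopy to a family $\tilde u_n$ whose oscillation outside $B_{3r_1}(a_n)$ is at most $C(r_1)\sqrt\eta<1$.

Fix $a_*\notin\sigma$. Since $\pi_2(\Sigma)=0$, the map $n\mapsto a_n$ is homotopic to the constant $a_*$. Lift this homotopy through the evaluation fibration $\mathrm{Diff}(\Sigma)\to\Sigma$. We obtain a homotopy from $\sigma$ to a family of loops $\sigma_n$ missing $a_n$, which we push radially out of $B_{3r_1}(a_n)$. The loops $\tilde u_n\circ\sigma_n$ have diameter less than $1$, so they contract simultaneously to their initial points.
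\end{proof}

\begin{lemma}\label{lem:essential}
For every $\Lambda>\Lambda^*$ there is an essential family of degree one maps, continuous in $C^\infty(\Sigma,\Sp)$, with $\max_nE[u_n]<\Lambda$.
\end{lemma}

\begin{proof}
It suffices to find a family of Lipschitz maps which is continuous in $C^0$ and has $\sup_nE[u_n]<\Lambda$. Indeed, we can then apply the linear heat flow for a short time and project to $\Sp$.

Fix $p\in\Sp$ and a small $\eta>0$. Truncating a conformal map gives a rotationally symmetric Lipschitz map of the unit disc with energy at most $4\pi+\eta$. Its angle from $p$ at radius $e^{-s}$ is a nondecreasing function $\psi(s)$, equal to $0$ for $s\le0$ and to $\pi$ for large $s$. Such a bubble, or its mirror image, can be \emph{inserted} into a Lipschitz map at any point. To do so, precompose the map with one that collapses a tiny ball and is the identity outside the doubled ball, and fill the ball with a rotated copy of the bubble. For uniformly Lipschitz maps and a small enough ball, this costs at most $4\pi+2\eta$. It depends continuously on the map, the point, a frame at the point and the rotation.

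So it is enough to find two essential families $v_n$ of degree zero, equal to $p$ at a fixed point off $\sigma$, with energies at most $2\pi^2\|\alpha\|^2_{L^2}$ and $8\pi+3\eta$ respectively. We then insert a bubble at that point.

\emph{First family.} Let $\vartheta:\Sigma\to\R/\Z$ satisfy $d\vartheta=\alpha$ and vanish at a point off $\sigma$. Let $\mathrm{Rot}(n,\cdot)$ denote rotation about the axis $n\in S^2$, and put $v_n=\mathrm{Rot}(n,2\pi\vartheta)p$. Then $E[v_n]\le2\pi^2\|\alpha\|_{L^2}^2$. On $\sigma$ the family is homotopic to the family of based loops
\begin{equation}\label{eq:hopf}
s\mapsto\mathrm{Rot}(n,2\pi s)p.
\end{equation}
In terms of the unit quaternion $\cos\pi s+n\sin\pi s$, this is the Hopf map. So it generates $\pi_2(\Omega\Sp)=\pi_3(\Sp)$. This group injects into $\pi_2$ of the free loop space, because the evaluation fibration has a section. If \eqref{eq:hopf} were homotopic to a family of constant loops, evaluation at $s=0$ would show that family to be null-homotopic. Hence $v_n$ is essential.

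\emph{Second family.} We build a closed path $c_t$ of maps, starting and ending at the constant $p$. In a conformal disc disjoint from $\sigma$, take the rotationally symmetric maps with angle $\min\{\psi(s),\psi(T-s)\}$, and let $T$ increase from $0$. Their energy is at most $8\pi+2\eta$. For large $T$ we have a bubble with a tiny bubble of opposite degree inserted at its centre. Move the point of insertion around a closed curve which crosses $\sigma$ once, transversally. Turn the frame and the rotation back to their initial values, and then decrease $T$ to $0$.

Along this path $E[c_t]\le8\pi+3\eta$. We may assume that every $c_t$ equals $p$ near $\sigma(0)$, and that the tiny bubble crosses $\sigma$ by translation in a chart. Then $(t,s)\mapsto c_t(\sigma(s))$ has degree $\pm1$, so $t\mapsto c_t\circ\sigma$ generates $\pi_1(\Omega\Sp)$.

The maps $\mathrm{Rot}(p,\xi)c_t$, $\xi\in\R/2\pi\Z$, form a family parametrised by $S^2$. The family \eqref{eq:hopf} arises by the same rotations from the path in which $n$ runs along a meridian from $p$ to $-p$. The circles of that path sweep out $\Sp$ once, so it also generates $\pi_1(\Omega\Sp)$. After reversing $t$ if necessary, the two paths are homotopic with fixed ends. Rotating this homotopy shows that the second family is essential.
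\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For small $\eps$ the family of Lemma \ref{lem:essential} has $E_\eps<\Lambda$. Suppose that $E_\eps$ has no critical point of degree one with energy in $[4\pi+\delta_0,\Lambda]$. By the Palais--Smale condition, the gradient flow deforms the family into $\{E_\eps\le4\pi+\delta_0\}$. This contradicts Lemma \ref{lem:inessential}, so such a critical point exists. By Theorem \ref{thm:class}, critical points of degree one with $E_\eps\le\Lambda'$ have energy $4\pi+O(\eps^{1/2})$. So for small $\eps$ the one we have found has $E_\eps>\Lambda'$.

On a torus $e_1=\infty$, by the theorem of Eells and Wood \cite{EW}. Theorem \ref{thm:tori} gives $e_0\ge2\pi^2/\im\tau$, and $2\pi^2/\im\tau<8\pi$ because $\im\tau\ge\sqrt3/2$. Hence $\Lambda_*\ge4\pi+2\pi^2/\im\tau$. The form $d(\im x)/\im\tau$ has integer periods and squared norm $1/\im\tau$. Hence $\Lambda^*\le4\pi+2\pi^2/\im\tau$.
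\end{proof}

\section{Energy calculations}

\begin{lemma}\label{lem:energy}
The expansion \eqref{eq:expansion} holds. Its remainder is still $O(\mu^4+\eps)$ after any number of applications of $\nabla_a$ and $\mu\partial_\mu$.
\end{lemma}

\begin{proof}
The form $\bar\partial h$ extends over $a$ and is antiholomorphic. Write $\phi_j=f_j\,dx$ near $a$. Stokes' theorem on the complement of a small disc gives $\int\bar\partial h\wedge\phi_j=-2\pi if_j(0)$. Hence $\bar\partial h=-\pi\sum_jf_j(0)\bar\phi_j$, and
\begin{equation}\label{eq:bergman}
h_{\bar x}(0)=-\pi\B(a),\qquad\int_\Sigma|h_{\bar x}|^2\,dx^1dx^2=\pi^2\B(a).
\end{equation}

We now work with $g_t$, $h_t$ and $\hat z_t$. Every error bound below also holds for all $t$-derivatives, which gives the last assertion of the lemma.

Let $\omega_t$ be the smooth two-form given by $|(h_t)_{\bar x}|^2dx^1dx^2$ in any $g_t$-conformal coordinate. By \eqref{eq:bergman}, its integral is $\pi^2e^{2s}\B(a_t)$ and its density on $\D_r$ is $\pi^2e^{4s}\B(a_t)^2+O(|x|)$. Subtracting the Jacobian from the energy density gives the exact formula
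\[
E[z_t]-4\pi=8\mu^2\int_\Sigma\frac{\omega_t}{(1+\mu^2|h_t|^2)^2}=8\pi^2\B(a_t)\mu_t^2-8\mu^2\int_\Sigma F(\mu^2|h_t|^2)\,\omega_t,
\]
where $F(v)=1-(1+v)^{-2}$. We have $|v^jF^{(j)}(v)|\le C_jv$ for all $j\ge0$. So $F(\mu^2|h_t|^2)$ is $O(\mu^2)$ outside $\D_r$, and by \eqref{eq:pullback} it is $F(\mu^2/|x|^2)+O(\mu^2)$ inside. Moreover
\[
\int_{\D_r}F(\mu^2/|x|^2)=4\pi\mu^2|\log\mu|+O(\mu^2),\qquad\int_{\D_r}|x|\,F(\mu^2/|x|^2)=O(\mu^2).
\]
Since $\log\mu_t=\log\mu+s$, we obtain
\[
E[z_t]=4\pi+8\pi^2\B(a_t)\mu_t^2-32\pi^3\B(a_t)^2\mu_t^4|\log\mu_t|+O(\mu^4).
\]

For the second order term we use $|\Delta\hat z_t|^2=|\nabla\hat z_t|^4+|\mathcal T_t|^2$, where $\mathcal T_t$ is the tension field. By \eqref{eq:zbounds}, the tension and the region outside $\D_r$ contribute $O(\mu^2)$. By \eqref{eq:density}, what remains is
\[
e^{-2s}\int_{\D_r}\frac{64\mu^4}{(\mu^2+|x|^2)^4}\big(1+O(d^2)\big)\,dx^1dx^2=\frac{64\pi}{3\mu_t^2}+O(1).
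\]
Multiplying by $\eps/2$ completes the proof.
\end{proof}

\section{Variation calculations}

\begin{lemma}\label{lem:variation}
There is $c_1>0$ such that for $v,w\in H_z$ with $\|w\|_{L^\infty}\le c_1$, and for all $k\ge0$ and $m\ge2$,
\begin{align*}
|\partial_t^kD\EE(t,0)[v]|&\le C\delta\|v\|_z,\\
|\partial_t^kD^m\EE(t,w)[v,\dots,v]|&\le C\|v\|_{L^\infty}^{m-2}\big(\|v\|_z+\|w\|_z\|v\|_{L^\infty}\big)^2.
\end{align*}
\end{lemma}

\begin{proof}
Write $W=I_tw$, $f(W)=1-\sqrt{1-|W|^2}$ and $N=W-f(W)\hat z_t$, so that $U_{\hat z_t}(W)=\hat z_t+N$. Let $Q_t$ be the form $Q$ for the metric $g_t$, and let $A_t=(-\Delta_{g_t}+\eps\Delta_{g_t}^2)\hat z_t$. Since $E_\eps$ is quadratic,
\begin{equation}\label{eq:exact}
\EE(t,w)=\EE(t,0)+\int_\Sigma\big(P_tA_t\cdot W-(A_t\cdot\hat z_t)f(W)\big)\,dA_{g_t}+\frac12Q_t(N,N).
\end{equation}
Only $P_tA_t\cdot W$ contributes to $D\EE(t,0)$. By \eqref{eq:A}, its integral and the $t$-derivatives of that integral are bounded by sums of terms
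\[
C\int_\Sigma\big(\mu^3d^{-3}+\eps\mu^{-2}\rho^2\big)|\partial_t^lI_tv|.
\]
Both $\int\mu d^{-3}$ and $\int\rho^2$ are bounded. So Cauchy--Schwarz and \eqref{eq:hardy} give the first estimate.

For the second we use Bochner's formula and the Gagliardo--Nirenberg inequality in the forms
\[
\eps\|\nabla^2v\|^2_{L^2}\le C\|v\|_z^2,\qquad\|\nabla v\|_{L^4}^2\le C\|v\|_{L^\infty}\|\nabla^2v\|_{L^2}.
\]
The first shows that each $\partial_t^kQ_t$ is bounded for $\|\cdot\|_z$. Together they give
\[
\eps^{1/2}\big\||\nabla v||\nabla v'|\big\|_{L^2}\le C\big(\|v\|_{L^\infty}\|v'\|_z+\|v'\|_{L^\infty}\|v\|_z\big).
\]
Choose $c_1$ so that $|W|\le\frac12$. For $j\ge1$ the chain rule then yields
\[
\|D^jf(W)[v_1,\dots,v_j]\|_z\le C\sum_i\|v_i\|_z\prod_{l\ne i}\|v_l\|_{L^\infty}+C\|W\|_z\prod_l\|v_l\|_{L^\infty}.
\]
Combine this with \eqref{eq:mult} and the bounds on $I_t$. We get $\|\partial_t^kN\|_z\le C\|w\|_z$ and, for $j\ge1$,
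\[
\|\partial_t^kD^jN[v,\dots,v]\|_z\le C\|v\|_{L^\infty}^{j-1}\big(\|v\|_z+\|w\|_z\|v\|_{L^\infty}\big).
\]
The Leibniz rule now gives the required bound for the last term of \eqref{eq:exact}. The term containing $f(W)$ contributes at most $C\|v\|_{L^\infty}^{m-2}\|v\|_z^2$, because $|\partial_t^k(A_t\cdot\hat z_t)|\le C\rho^2$.
\end{proof}

\appendix

\section{Initial bounds}

Here $f=\OO(\omega)$ means that $|\nabla^j\partial_t^kf|\le C_{jk}\,\omega\,d^{-j}$ for all $j$ and $k$. On $\D_r$ put $\xi=1/h_t=x/(1+xk_t)$. By \eqref{eq:pullback},
\[
\xi=x(1+\OO(d^2)),\qquad\xi_x=1+\OO(d^2),\qquad\xi_{\bar x}=-\xi^2(k_t)_{\bar x}=\OO(d^2).
\]
Since $\hat z_t=\Pi(\xi/\mu)$, we have $\hat z_t-\Pi(\infty)=\OO(\mu/d)$ and
\begin{equation}\label{eq:density}
|\nabla\hat z_t|_{g_t}^2=\frac{8e^{-2s}\mu^2}{(\mu^2+|x|^2)^2}\big(1+\OO(d^2)\big).
\end{equation}
Let $y=\xi/\mu$. Up to a smooth conformal factor, the tension field is the image under $d\Pi(y)=\OO(\mu^2/d^2)$ of
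\[
y_{x\bar x}-\frac{2\bar y\,y_xy_{\bar x}}{1+|y|^2}=-\frac{2\mu\,\xi\,\xi_x(k_t)_{\bar x}}{\mu^2+|\xi|^2}=\OO(\mu/d).
\]
Here we used that $k_t$ is harmonic. Outside $\D_r$ we use the target coordinate $\mu h_t$ instead. It is harmonic and $\OO(\mu)$, so only the cubic term of the tension remains. Thus on all of $\Sigma$,
\begin{equation}\label{eq:zbounds}
\nabla\hat z_t=\OO(\rho),\qquad\mathcal T_t=\OO(\mu^3d^{-3}),\qquad\Delta_{g_t}\hat z_t=\mathcal T_t-|\nabla\hat z_t|^2_{g_t}\hat z_t=\OO(\rho^2).
\end{equation}
As $d\ge\mu$, it follows that
\begin{equation}\label{eq:A}
P_tA_t=\OO\big(\mu^3d^{-3}+\eps\mu^{-2}\rho^2\big),\qquad A_t\cdot\hat z_t=|\nabla\hat z_t|_{g_t}^2+\OO(\eps\mu^{-2}\rho^2).
\end{equation}
As $\eps^{1/2}\le\mu\le d$, the product rule and \eqref{eq:zbounds} also give
\begin{equation}\label{eq:mult}
\|\partial_t^k\hat z_t\|_{L^\infty}\le C,\qquad\|\partial_t^k\hat z_t\otimes w\|_z\le C\|w\|_z.
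\end{equation}

We need two inequalities for the norm. The first is
\begin{equation}\label{eq:hardy}
\int_\Sigma\mu d^{-3}|w|^2\le C\int_\Sigma|\nabla w|^2+\rho^2|w|^2.
\end{equation}
To prove it, normalise the right-hand integral to $1$. On $\D_{2\mu}$ the two weights are comparable. The mean of $|w|^2$ is at most $C$ on some circle with radius in $(\mu,2\mu)$. By Cauchy--Schwarz along rays, its mean on $\{|x|=\varrho\}$ is at most $C(1+\log(\varrho/\mu))$ for $2\mu\le\varrho\le r$. The Poincar\'e inequality then gives $\int_{\Sigma\setminus\D_r}|w|^2\le C|\log\mu|$. Integrating these bounds against $\mu d^{-3}$ proves \eqref{eq:hardy}.

The second, for $\eps>0$, is
\begin{equation}\label{eq:sup}
\|w\|_{L^\infty}\le C\eps^{-1/4}\|w\|_z.
\end{equation}
Indeed, the $\rho^2$-weighted mean of $w$ is at most $C\|w\|_z$. The oscillation of $w$ is at most $C\|\nabla w\|_{L^4}\le C\|\nabla w\|_{L^2}^{1/2}\|\nabla w\|_{W^{1,2}}^{1/2}$.

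\section{The least energy of a harmonic torus}\label{app:tori}

\begin{theorem}\label{thm:tori}
Let $\tau$ be as in Theorem \ref{thm:sharp}. Every nonconstant harmonic map $v:\C/(\Z+\tau\Z)\to\Sp$ has $E[v]\ge2\pi^2/\im\tau$.
\end{theorem}

We use the spectral curve of Hitchin \cite{Hitchin}, on which the energy is known to appear as a residue. Steps 1--3 derive the facts about it that we need. We then view half of the curve as a quadrature domain over the dual torus and compare it with a disc, using potentials in the style of \cite{Sakai}. The notation in this appendix is independent of the rest of the paper.

\begin{proof}
The Hopf differential $v_x\cdot v_x$ is constant. If it vanishes, then $v$ is holomorphic or antiholomorphic with $|\deg v|\ge2$, and $E[v]\ge8\pi>2\pi^2/\im\tau$. Otherwise rotate the coordinate so that $v_x\cdot v_x=-4\kappa^2$ with $\kappa>0$. Call the rotated lattice $\Gamma$, and write $\langle\cdot\rangle$ for the mean over $\C/\Gamma$.

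\emph{Step 1: the flat connections.} Identify $\R^3$ with the traceless Hermitian $2\times2$ matrices, and write $v=F^{-1}\mathrm{diag}(1,-1)F$ with $F:\C\to SU(2)$. Let $U=F_xF^{-1}$ and $V=F_{\bar x}F^{-1}=-U^*$. Then $v_x\cdot v_x=-4U_{12}U_{21}$. Multiplying $F$ by a diagonal matrix, we arrange that $U_{12}=\kappa e^\omega$ and $U_{21}=\kappa e^{-\omega}$ with $\omega$ real. This fixes $F$ up to sign. So $\omega$ is periodic, and $F$ is periodic up to sign.

The harmonic map equation says that $V_{11}=\omega_{\bar x}/2$. Thus $U$ and $V$ are the values at $\zeta=1$ of
\[
U_\zeta=\begin{pmatrix}-\omega_x/2&\zeta^{-1}\kappa e^\omega\\ \zeta^{-1}\kappa e^{-\omega}&\omega_x/2\end{pmatrix},\qquad V_\zeta=\begin{pmatrix}\omega_{\bar x}/2&-\zeta\kappa e^{-\omega}\\-\zeta\kappa e^\omega&-\omega_{\bar x}/2\end{pmatrix}.
\]
For every $\zeta\in\C^*$, the compatibility condition of $\psi_x=U_\zeta\psi$, $\psi_{\bar x}=V_\zeta\psi$ is
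\[
\omega_{x\bar x}+2\kappa^2\sinh2\omega=0.
\]
It holds because $F$ solves the system at $\zeta=1$. In particular $\langle\sinh2\omega\rangle=0$. Since $\frac12|\nabla v|^2=8\kappa^2\cosh2\omega$, we have
\begin{equation}\label{eq:ER}
E[v]=8R^2\im\tau,\qquad\text{where }R:=\kappa\langle e^{-2\omega}\rangle^{1/2}.
\end{equation}

Translations by $\ell\in\Gamma$ act on the solutions $\psi$ by commuting matrices $H_\ell(\zeta)\in SL_2(\C)$. These are holomorphic in $\zeta$, unitary for $|\zeta|=1$, and equal to $\pm\mathrm{id}$ at $\zeta=1$. The eigenvalues on a joint eigenline can be written as $\exp(q\ell-p\bar\ell)$. The pair $(p,q)\in\C^2$ is unique up to adding $(m,\bar m)$ with
\[
m\in\Gamma^*:=\{m:\im(\bar m\ell)\in\pi\Z\text{ for all }\ell\in\Gamma\}=\frac{\pi}{\im\tau}\Gamma.
\]
So $p\in T^*:=\C/\Gamma^*$ and $q-\bar p\in\C$ are well defined, and $q-\bar p=0$ when $|\zeta|=1$. The shortest nonzero vector of $\Gamma^*$ has length $\pi/\im\tau$.

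Suppose, for a contradiction, that $E[v]<2\pi^2/\im\tau$. By \eqref{eq:ER} this means $2R<\pi/\im\tau$. So the closure of $D=\{|p|<R\}$ embeds in $T^*$.

\emph{Step 2: small $\zeta$.} For a solution $\psi$, the function $y=e^\omega\psi_2/\psi_1$ satisfies
\[
y_x=2\omega_xy+\zeta^{-1}\kappa(1-y^2),\qquad y_{\bar x}=-\zeta\kappa(e^{2\omega}-e^{-2\omega}y^2).
\]
For each $\zeta$, we can choose $\ell$ among two generators of $\Gamma$ and their negatives so that $\re(\kappa\ell/\zeta)>c/|\zeta|$, with $c>0$ fixed. Along any line in the direction $\ell$, and for bounded $y$,
\[
y'=(\kappa\ell/\zeta)(1-y^2)+O(1).
\]
For $K$ large and then $\zeta$ small, this field points strictly into the disc $|y-1|\le K|\zeta|$. So at every base point the M\"obius map induced by $H_\ell$ has a unique fixed point in this disc, and that point is attracting. It is a simple eigenline of $H_\ell$, hence a joint eigenline. By uniqueness it does not depend on the choice of $\ell$.

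We obtain a periodic solution $y=1+O(\zeta)$, holomorphic in $\zeta$ on a punctured disc. Averaging the derivatives of $\log\psi_1$ gives
\[
q=\zeta^{-1}\kappa\langle y\rangle,\qquad p=\zeta\kappa\langle e^{-2\omega}y\rangle.
\]
Therefore $p$ is a local coordinate vanishing at $\zeta=0$, and
\begin{equation}\label{eq:residue}
q=R^2/p+\text{a holomorphic function}.
\end{equation}

\emph{Step 3: the curve.} After conjugation by $\mathrm{diag}(1,\zeta)$ the system depends only on $\lambda=\zeta^2$. Fix a generator $\ell$. By Step 2, $H_\ell$ has distinct eigenvalues outside a discrete set of $\lambda\in\C^*$. The normalisation of its curve of eigenvalues is a branched double cover of $\C^*$. The eigenline extends holomorphically to this cover and is a joint eigenline. So $p$ and $q$ are locally holomorphic functions on it, and exchanging the sheets changes their signs.

The eigenlines found in Step 2 for $\zeta$ and $-\zeta$ have different values of $q-\bar p$. They are therefore the two eigenlines over $\lambda=\zeta^2$. So we can add a single branch point $o$ over $\lambda=0$, with local coordinate $\zeta$, and the resulting Riemann surface is connected. Let $X$ be its compact part $\{|\lambda|\le1\}$. The map $p:X\to T^*$ is holomorphic and nonconstant, and $q=\bar p$ on $\partial X$.

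\emph{Step 4: the potential.} On $X\setminus\{o\}$ consider the one-form
\[
\re\big((\bar p-q)\,dp\big).
\]
Locally it is the differential of $\frac12|p|^2-\re\int q\,dp$. It is invariant under the exchange of sheets, so its local primitives descend to the punctured $\lambda$-disc. The only possible period is along $|\lambda|=1$, where the form vanishes. So the form is $dW$ for a function $W$ with $W=0$ and $dW=0$ on $\partial X$. In the coordinate $p$ we have $\Delta W=2$. By \eqref{eq:residue}, $W+R^2\log|p|$ is smooth at $o$.

For a point of $T^*$, let $n$ be the number of its preimages in $X$, and let $\widetilde W$ be the sum of $W$ over them. The function $n$ is bounded. Green's formula on $X$, applied to test functions pulled back from $T^*$, gives
\[
\Delta\widetilde W=2n-2\pi R^2\delta_0\quad\text{on }T^*.
\]
In particular $\int n=\pi R^2<|T^*|$. So the open set $O=T^*\setminus p(X)$ is not empty. Since $p$ is open at $o$, we have $0\notin\overline O$.

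\emph{Step 5: comparison with the disc.} Define $W_0=\frac12(|p|^2-R^2)-R^2\log(|p|/R)$ on $D$, and $W_0=0$ elsewhere. Then $Z=\widetilde W-W_0$ satisfies
\[
\Delta Z=2(n-1_D),
\]
so it has a $C^1$ representative. It is subharmonic outside $\overline O$, where $n\ge1$. Hence it attains its maximum at some $p_0\in\overline O$.

On $\overline O$ we have $Z=-W_0$ and $\nabla Z=-\nabla W_0$. Since $\nabla W_0\ne0$ on $D\setminus\{0\}$, it follows that $p_0\notin D$ and $Z(p_0)=0$. Now $Z$ is subharmonic and nonpositive on the connected smooth domain $T^*\setminus\overline D$. Both $Z$ and $\nabla Z$ vanish at the point $p_0$ of its closure. By the strong maximum principle or Hopf's lemma, $Z\equiv0$ on this domain. So $n=0$ almost everywhere on it. As $p$ is open on the interior of $X$, we conclude that $p(X)\subset\overline D$.

Thus $p$ lifts to a holomorphic function $X\to\overline D\subset\C$, and $q=(q-\bar p)+\bar p$ is single-valued too. Both are odd under the exchange of sheets. By \eqref{eq:residue}, $pq$ is a holomorphic function of $\lambda$ on the unit disc, with value $R^2$ at $0$. On the boundary it equals $|p|^2$, which is real, so it is constant. Hence $|p|=R$ over $\lambda=1$. But there $H_\ell=\pm\mathrm{id}$ for all $\ell$, so $2p\in\Gamma^*$. This contradicts $0<2R<\pi/\im\tau$.
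\end{proof}

\end{document}
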